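\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\Ad{{\mathbb A}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\ba{{\boldsymbol a}}
\def\bb{{\boldsymbol b}}
\def\be{{\boldsymbol e}}
\def\bt{{\boldsymbol t}}
\def\bu{{\boldsymbol u}}
\def\bx{{\boldsymbol x}}
\def\by{{\boldsymbol y}}
\def\bz{{\boldsymbol z}}
\def\bX{{\boldsymbol X}}
\def\bY{{\boldsymbol Y}}

\begin{document}

\title{Optimal Bounds for Small Zeros of Quadratic Forms with Many Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D09, 11E12; Secondary 11G50, 11P55}

\begin{abstract}
Let $F$ be a quadratic form in $N+1$ variables over a number field of degree $d$, with a zero outside of a hypersurface of degree $M$, for instance a union of $M$ hyperplanes. We prove that it has such a zero of height $\ll H(F)^{N/2}(H(F)^{1/2}+M^{1/d})$. For hyperplanes and forms of rank at least seven we prove a smaller bound, which grows like $M^{N/(d(N+1))}$. Over every field with a real place, both bounds have the right order of magnitude for all values of $H(F)$ and $M$.
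\end{abstract}

\maketitle

\section{Introduction and notation}

Let $K$ be a number field of degree $d$, and let
$$F(\bX,\bY)=\sum_{i=0}^N\sum_{j=0}^N f_{ij}X_iY_j$$
be a non-zero symmetric bilinear form over $K$, with quadratic form $F(\bX)=F(\bX,\bX)$. For $K=\mathbb Q$, Cassels \cite{Ca} proved that an isotropic $F$ has a non-trivial zero of height $\ll_N H(F)^{N/2}$. Masser \cite{Ma} proved that if $F$ has a zero with $X_0\neq0$, then it has one of height $\ll_N H(F)^{(N+1)/2}$. Both exponents are sharp.

Fukshansky \cite{Fu} considered zeros over $K$ at which $M$ given linear forms do not vanish. He showed that if there is one, then there is one with
$$H(\bu)\le B_K(N,M)\,H(F)^{\frac{N+2M}{2}+(M-1)(N+2)},$$
where $B_K(N,M)$ grows faster than $(M!)^3$. Dietmann \cite{Di} made the exponent independent of $M$, and Chan, Fukshansky and Henshaw \cite{CFH} replaced the hyperplanes by arbitrary varieties. These results were improved by Gaudron and R\'emond \cite[Theorem 7.1]{GR} (see also \cite[Theorem 1.1]{CF}). Outside of a hypersurface of degree $M$ they find a zero with
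\begin{equation}\label{GRb}
H(\bu)\ll_{K,N,M}H(F)^{(N+2-w)/2},
\end{equation}
where $w$ is the dimension of a maximal totally isotropic subspace of $K^{N+1}$. By Masser's example, this settles the worst case when $M$ is fixed. Here we ask for the true size of the smallest zero when $H(F)$ and $M$ both vary.

We use the following notation. Write $n=N+1$, and $O_K$ for the ring of integers of $K$. For a place $v$, let $K_v$ be the completion and $d_v$ the local degree. If $v$ is finite, let $O_v$ be the valuation ring and $q_v$ the order of the residue field. We let $|\alpha|_v$ be the factor by which $\alpha$ scales Haar measure on $K_v$, so that the product formula holds. The absolute height of a non-zero $\bx\in K^{N+1}$ is
$$H(\bx)=\prod_v\max_i|x_i|_v^{1/d},$$
and $H(F)$ is the height of the vector $(f_{ij})$. From now on all constants, implied or named, depend only on $K$ and $N$. Unlike \cite{Fu}, we do not compute them.

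Our first result holds for all forms. The case $P=L_1\cdots L_M$ is the problem of \cite{Fu}.

\begin{thm}\label{A}
Let $P\in K[X_0,\dots,X_N]$ be homogeneous of degree $M\ge1$, and assume that $F(\bt)=0$, $P(\bt)\ne0$ for some $\bt\in K^{N+1}$. Then there is $\bu\in K^{N+1}$ with $F(\bu)=0$, $P(\bu)\neq0$ and
\begin{equation}\label{bA}
H(\bu)\ll H(F)^{\frac{N+1-w}{2}}\Big\{H(F)^{\frac12}+M^{\frac1d}\Big\}.
\end{equation}
\end{thm}

In particular, \eqref{GRb} holds with a constant independent of $M$ as long as $M\le H(F)^{d/2}$. Beyond this range, hyperplanes are easier to avoid than a general hypersurface.

\begin{thm}\label{B}
Let $F$ have rank at least $7$. Let $L_1,\dots,L_M$ be linear forms over $K$, and assume that $F$ has a zero in $K^{N+1}$ at which no $L_i$ vanishes. Then it has such a zero $\bu$ with
\begin{equation}\label{bB}
H(\bu)\ll H(F)^{\frac N2}\Big\{H(F)^{\frac12}+H(F)^{\frac1{2N}}M^{\frac{N-1}{dN}}+M^{\frac{N}{d(N+1)}}\Big\}.
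\end{equation}
\end{thm}

Neither bound can be improved in any range of the two parameters.

\begin{thm}\label{C}
Let $K$ have a real place and let $N\ge2$. For every $h\ge1$ there is a non-singular form $F$ with $w=1$ and $H(F)\asymp h$ such that the following holds for every $M\ge1$.
\begin{enumerate}
\item There is a form $P$ of degree $M$ such that $F$ has zeros $\bu\in K^{N+1}$ with $P(\bu)\ne0$, and all of them satisfy \eqref{bA} with $\gg$ in place of $\ll$. If $N=2$, then $P$ can be taken to be a product of linear forms.
\item There are linear forms $L_1,\dots,L_M$ such that $F$ has zeros $\bu\in K^{N+1}$ at which no $L_i$ vanishes, and all of them satisfy \eqref{bB} with $\gg$ in place of $\ll$.
\end{enumerate}
\end{thm}

By adding variables which do not occur in $F$ or $P$, we see that \eqref{bA} is sharp for every $1\le w\le N-1$, and that Theorem \ref{B} is false in rank $3$. For hyperplanes and forms of rank $4$, $5$ or $6$ we prove only \eqref{bA}, and we do not determine the true order in these three cases.

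In \S2 we collect the facts that we need from the geometry of numbers. In \S3 we prove Theorem \ref{A}. There we pass to smaller and smaller $\pp$-adic balls on the quadric, on which $P$ behaves like a polynomial of smaller and smaller degree, and stop as soon as this degree is matched by a small isotropic subspace. In \S4 we count zeros by the circle method, uniformly in the form and in a hyperplane containing them. The two arguments are combined in \S5 to prove Theorem \ref{B}. Theorem \ref{C} is proved in \S6.

\section{Adelic spaces}

By an \emph{adelic space} we mean a finite-dimensional $K$-vector space $E$ with a norm $\|\ \|_v$ on each $E_v=E\otimes K_v$, of the following kind (compare \cite{GR}). At a finite place the norm has values in $|K_v|_v$, and its unit ball is the completion $\Lambda_v$ of one $O_K$-lattice $\Lambda\subset E$. At an infinite place it is the $d_v$-th power of a Euclidean or Hermitian norm. Subspaces, quotients, duals and exterior powers inherit such a structure.

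Put $\HH(\bx)=\prod_v\|\bx\|_v$. The height $\HH(V)$ of a subspace is the height of the exterior product of a basis, and the zero subspace has height $1$. We have $\HH(E/V)=\HH(E)/\HH(V)$, and the annihilator of $V$ in $E^*$ has height $\HH(V)/\HH(E)$.

Let $m=\dim E$, and let $\lambda_i=\lambda_i(E)$ be the least $\lambda$ for which there are $i$ independent vectors of height at most $\lambda$. The adelic form of Minkowski's second theorem \cite{BV} gives
\begin{equation}\label{mink}
\HH(E)\le\lambda_1\cdots\lambda_m\ll\HH(E).
\end{equation}
Take a basis with $\HH(\bb_i)=\lambda_i$. By finiteness of the class number and the unit theorem, we can scale it so that $\bb_i\in\Lambda$ and $\|\bb_i\|_v\asymp\lambda_i^{d_v/d}$ for $v\mid\infty$. We call such a basis \emph{reduced}. By \eqref{mink} and Hadamard's inequality, it spans a sublattice of bounded index in $\Lambda$ and has bounded orthogonality defect at each infinite place. Hence $\Lambda$ is generated by vectors of height $\ll\lambda_m$, and $\lambda_i(E^*)\asymp\lambda_{m+1-i}^{-1}$.

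Define
$$\nu_E(X)=\sum_{j=1}^mX^j\lambda_m\lambda_{m-1}\cdots\lambda_{m-j+1}.$$
Let $X_v$ be positive numbers, almost all equal to $1$, with product $X$. Then
\begin{equation}\label{count}
\#\{\boldsymbol0\ne\ba\in E^*:\|\ba\|_v\le X_v\text{ for all }v\}\ll\nu_E(X).
\end{equation}
Indeed, after scaling by an element of $K^*$ we may assume that $X_v=1$ at finite places and $X_v\ll X^{d_v/d}$ at infinite ones. Then $\ba(\bb_i)\in O_K$ takes $1+O(X\lambda_i)$ values. On the other hand, a line of height $\HH(\ba)\le X$ contains $\gg X/\HH(\ba)$ non-zero lattice vectors whose archimedean norms are $\ll X^{d_v/d}$. Therefore
\begin{equation}\label{sum}
\sum_{\ba\in\mathbb P(E^*),\ \HH(\ba)\le X}\frac{X}{\HH(\ba)}\ll\nu_E(X).
\end{equation}

The next lemma uses reduction modulo a prime of size $M$, as in \cite{BHPT}.

\begin{lem}\label{linear}
Let $V$ be an adelic space of dimension $m$ with $\lambda_1(V)\ge1$, and let $P$ be a non-zero form of degree $M\ge1$ on $V$. Then $P(\bu)\ne0$ for some $\bu\in V$ with
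$$\HH(\bu)\ll\HH(V)+M^{1-1/m}\HH(V)^{1/m}.$$
\end{lem}

\begin{proof}
Choose a prime ideal $\ell$ with $M<q_\ell\ll M$, such that $q_\ell$ exceeds the bound for the index above. Scale $P$ so that its reduction on $\Lambda/\ell\Lambda$ is defined and non-zero. As $q_\ell>M$, the reduction does not vanish at some $\bx\in\Lambda$. Let $V'$ be the space obtained by replacing $\Lambda$ with $O_K\bx+\ell\Lambda$, so that $\HH(V')=q_\ell^{m-1}\HH(V)$. A reduced basis of $V'$ generates its lattice at $\ell$. Hence some $\bb_i$ is not in $\ell\Lambda$, and every such $\bb_i$ has $P(\bb_i)\ne0$ and $\HH(\bb_i)\le\lambda_i(V')$.

If $\bb_1\notin\ell\Lambda$, we use $\lambda_1(V')\ll\HH(V')^{1/m}$. If $\bb_1\in\ell\Lambda$, then $\lambda_1(V')\ge q_\ell\HH(\bb_1)\ge q_\ell$, and so $\lambda_m(V')\ll\HH(V)$ by \eqref{mink}.
\end{proof}

Now let $F$ be a quadratic form on $E$, with radical $Z$. We say that $E$ \emph{dominates} $F$ if $|F(\bx)|_v\le\|\bx\|_v^2$ for all $v$ and all $\bx\in E_v$. In this case the product formula gives
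\begin{equation}\label{pair}
\HH(\bx)\HH(\by)\gg1\quad\text{whenever }F(\bx,\by)\neq0.
\end{equation}

The form of \S1 can be scaled so that $f_{ij}\in O_K$ and $|f_{ij}|_v\ll H(F)^{d_v}$ for $v\mid\infty$. Put $Y=H(F)^{d/2}$. Take $K^n$ with its standard norms, and multiply the archimedean ones by $(cY)^{d_v/d}$ for a large constant $c$. The resulting space $E_F$ dominates $F$, and in it
\begin{equation}\label{EF}
\HH(\bx)\asymp YH(\bx)^d,\qquad\lambda_i(E_F)\asymp Y,\qquad\HH(E_F)\asymp Y^n.
\end{equation}

If $F$ is non-singular, we call $E$ \emph{maximal} if each $\Lambda_v$ is maximal among the lattices on which $F$ has values in $O_v$, and $F=\sum\pm X_i^2$ in an orthonormal basis at each infinite place. In general we call $E$ maximal if $E/Z$ is.

Any $E$ dominating $F$ can be turned into a maximal space $E'$ by decreasing finitely many of its norms, without changing them on $Z$. At a finite place we enlarge a complement of $\Lambda_v\cap Z_v$. At an infinite place we diagonalize $F$ in an orthonormal basis and rescale the coordinates which occur. The heights of quotients do not increase, so every subspace $V$ satisfies
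\begin{equation}\label{max}
\frac{\HH_E(V)}{\HH(E)}\le\frac{\HH_{E'}(V)}{\HH(E')},\qquad\text{and also}\quad\lambda_i(E')\le\lambda_i(E).
\end{equation}

We recall three facts about maximal lattices in non-singular spaces over $K_v$ (see \cite[\S82, \S91]{OM}).
\begin{enumerate}
\item For a given $v$ and a given dimension there are finitely many isometry classes.
\item If the space is isotropic, then $F=xy-G(\bz)$ in a suitable basis of the lattice.
\item If $v\nmid2$, then $F$ has a diagonal form in which at most two coefficients are uniformizers and the others are units.
\end{enumerate}

\section{Zeros outside of a hypersurface}

Fix once and for all a finite place $\pp\nmid2$ with uniformizer $\varpi$, and put $q=q_\pp$. Suppose for the moment that $F$ is non-singular and isotropic, that $n\ge3$, and that $E$ is maximal. Choose coordinates $(x,y,\bz)$ on $\Lambda_\pp$ in which $F=xy-G(\bz)$, with $G$ taken from a fixed finite list. Put
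$$\phi(\bz)=(1,G(\bz),\bz),\qquad\bz\in O_\pp^{n-2},$$
and give $O_\pp^{n-2}$ measure $1$. The points $\phi(\bz)$ are Zariski dense in the projective quadric.

To a ball $B=\bz_0+\varpi^kO_\pp^{n-2}$ of \emph{level} $k\ge0$ in $O_\pp^{n-2}$ we attach the isometry
$$g_B(x,y,\bz)=\big(\varpi^{-k}x,\ \varpi^ky+2G(\bz_0,\bz)+\varpi^{-k}G(\bz_0)x,\ \bz+\varpi^{-k}x\bz_0\big).$$
It satisfies
\begin{equation}\label{gB}
g_B\phi(\bz)=\varpi^{-k}\phi(\bz_0+\varpi^k\bz).
\end{equation}
Let $E_B$ be the maximal space obtained by replacing $\Lambda_\pp$ with $g_B\Lambda_\pp$, the coordinates being transported by $g_B$. Write $\HH_B$ for its height. This is a $\pp$-adic version of the diagonal flow used in Diophantine approximation on quadrics, see for instance \cite{KS}. Since $g_B$ is $\mathrm{diag}(\varpi^{-k},\varpi^k,1,\dots,1)$ followed by an automorphism of $\Lambda_\pp$, we have
\begin{equation}\label{move}
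\HH(E_B)=\HH(E),\qquad q^{-k}\le\HH_B(V)/\HH(V)\le q^k
\end{equation}
for every subspace $V$.

Let $P$ be a form which does not vanish on the quadric. Scale the polynomial $P(\phi(\bz))$ so that its reduction modulo $\varpi$ is defined and non-zero, and let $\deg_EP$ be the degree of this reduction. This number is additive in products, and is at most $2\deg P$. If $\deg_{E_B}P=0$, then $P$ has no zero on $\phi(B)$, by \eqref{gB}.

\begin{lem}\label{degree}
The mean of $\deg_{E_B}P$ over the balls $B$ of level $k$ is at most $q^{-k}\deg_EP$.
\end{lem}

\begin{proof}
By induction it is enough to take $k=1$. Let $f$ be the scaled polynomial, and suppose that its reduction vanishes to order exactly $\mu$ at the class of $\bz_0$. Then $f(\bz_0+\varpi\bz)$ has a coefficient of valuation $\mu$ in degree $\mu$, and all coefficients in higher degrees have larger valuation. So $\deg_{E_B}P\le\mu$. Now use the Schwartz--Zippel lemma with multiplicities \cite{DKSS}: the orders of vanishing of a non-zero polynomial of degree $D$ at the points of $\mathbb F_q^s$ add up to at most $Dq^{s-1}$.
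\end{proof}

\begin{lem}\label{omega}
There is a constant integer $j_0\ge0$ such that for every non-zero $\be\in E_\pp$ the set
$$\Omega=\{\bz\in O_\pp^{n-2}:|F(\phi(\bz),\be)|_\pp\ge q^{-j_0}\|\be\|_\pp\}$$
has measure at least $1/2$. If $\boldsymbol0\ne\ba\in E_\pp^*$ and $\ba(\be)=0$, then for every $\varepsilon>0$ the set of $\bz\in\Omega$ with $|\ba(\phi(\bz))|_\pp\le\varepsilon\|\ba\|_\pp$ has measure $\ll\varepsilon$.
\end{lem}

\begin{proof}
We may assume that $\be$ and $\ba$ have norm $1$. The polynomial $F(\phi(\bz),\be)$ is non-zero, so the first claim follows from compactness of the unit sphere. The vector $\phi(\bz)$ and its partial derivatives span $\phi(\bz)^\perp$, which does not contain $\be$ if $\bz\in\Omega$. Hence $\ba\circ\phi$ and its gradient have no common zero in $\Omega$. The triples $(\be,\ba,\bz)$ in question form a compact set, so the gradient has size $\gg1$ wherever $\ba\circ\phi$ is small enough. The second claim now follows from Hensel's lemma.
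\end{proof}

Next let $E$ be any space dominating a form $F\ne0$, and let $U\ne0$ be a maximal totally isotropic subspace. We recall a construction from \cite{SS} and \cite{Va}. Let $\boldsymbol0\ne\bt\in E/U$. If $\bt$ is not orthogonal to $U$, then the zero set of $F$ in $U+K\bt$ is the union of $U$ and a second maximal totally isotropic subspace $U_\bt$. Otherwise we put $U_\bt=U$.

\begin{lem}\label{neighbour}
We have $\HH(U_\bt)\ll\HH(U)\HH(\bt)^2$. If $U$ has least height among the maximal totally isotropic subspaces, then $\lambda_1(E/U)\gg1$.
\end{lem}

\begin{proof}
Let $\omega$ be the exterior product of a basis of $U$, and let $\iota_\bt$ be contraction with $F(\bt,\cdot)$. For $\bu\in U$ we have $\bu\wedge\iota_\bt\omega=F(\bt,\bu)\omega$. So the vector
$$\omega'=F(\bt)\omega-2\bt\wedge\iota_\bt\omega$$
depends only on $\bt$ modulo $U$. If $\bt$ is orthogonal to $U$, then $F(\bt)\neq0$ by maximality. If not, $\bt$ has an isotropic representative. In both cases we see that $\omega'$ represents $U_\bt$. At each place we estimate $\omega'$ using a representative of $\bt$ of least norm. This gives the first claim, and the second follows from it.
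\end{proof}

For $U$ of least height put $\kappa(E)=\HH(E/U)$, and let $\mu(E)$ be the largest successive minimum of $E/U$. By \eqref{mink} and Lemma \ref{neighbour},
\begin{equation}\label{kappa}
1\ll\mu(E)\ll\kappa(E),\qquad\mu(E)\le\lambda_n(E).
\end{equation}

\begin{prop}\label{subspace}
Let $E$ be an $n$-dimensional space dominating $F\ne0$. Let $P$ be a form of degree $M\ge1$ which does not vanish at some zero $\bt_0\in E$ of $F$. Then there is a maximal totally isotropic subspace $W$ on which $P$ is not identically zero, with
$$\HH(W)\ll\HH(E)\,\big(M+\lambda_n(E)\big).$$
\end{prop}

\begin{proof}
Let $U$ have least height. If $\bt_0\in U$, take $W=U$ and use \eqref{kappa}. So let $\bt_0\notin U$; then also $\bt_0\notin Z$. If $F$ has rank at most $2$, it is now a product of two independent linear forms. Then $E/U$ is a line, and $W=U_{\bt_0}$ has height $\ll\HH(E)\mu(E)$, as required.

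If the rank is at least $3$, identify $E/Z$ with a complement of $Z$ containing $\bt_0$, and restrict $P$ to it. The proposition for $E/Z$ implies the one for $E$. By this and \eqref{max}, we may assume that $F$ is non-singular, $n\ge3$, and $E$ is maximal.

\smallskip
\emph{Step 1: choice of a ball.} By Lemma \ref{degree} there are spaces $E_0=E,E_1,\dots$, each obtained from the previous one by a ball of level $1$, with $\deg_{E_k}P\le2Mq^{-k}$. Since $\kappa(E_k)\gg1$, there is a least $k$ with $\kappa(E_k)\ge Mq^{-k}$. For this $k$ write
$$D=Mq^{-k},\qquad\kappa=\kappa(E_k),\qquad\mu=\mu(E_k).$$
If $k\ge1$, then $\kappa\le q\,\kappa(E_{k-1})<q^2D$ by \eqref{move}. If $k=0$, then $D=M$ and $\mu\le\lambda_n(E)$. In both cases \eqref{kappa} gives
\begin{equation}\label{stop}
1\ll D\le\kappa,\qquad q^k\mu\ll M+\lambda_n(E).
\end{equation}

From now on we work in $E_k$. Let $U$ be its maximal totally isotropic subspace of least height, and put $V=E_k/U$. It is enough to find $\bt\in V$ such that $P$ does not vanish on $U_\bt$ and
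\begin{equation}\label{want}
\HH(\bt)\ll\mu+\sqrt{D\kappa}.
\end{equation}
Indeed, by Lemma \ref{neighbour} the height of $U_\bt$ in $E_k$ is then
$$\ll\HH(E)\kappa^{-1}(\mu^2+D\kappa)\ll\HH(E)(\mu+D),$$
and the proposition follows from \eqref{move} and \eqref{stop}.

\smallskip
\emph{Step 2: choice of $\bt$.} Take $\be\in U_\pp$ of norm $1$, and let $\Omega$ be as in Lemma \ref{omega}. Let $i\ge1$ be least with $q^i\ge16D$, and put $j=i+j_0$, so that $q^j\asymp D$. Call $\bz$ \emph{good} if $P\circ\phi$ has no zero on the ball of level $i$ around $\bz$. By Lemma \ref{degree}, the points which are not good have measure at most $1/8$.

Let $\Gamma$ be the unit ball of $V_\pp$. For $\bz\in\Omega$ let $\zeta\in\Gamma$ be the image of $\phi(\bz)$. Its norm is at least $q^{-j_0}$, so $\zeta\notin\varpi^j\Gamma$. Let $V_\bz$ be the space obtained from $V$ by replacing $\Gamma$ with $O_\pp\zeta+\varpi^j\Gamma$. A non-zero $\ba\in V^*$ has height
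$$\HH(\ba)\max\big\{|\ba(\zeta)|_\pp/\|\ba\|_\pp,\ q^{-j}\big\}$$
in $V_\bz^*$. Put $\rho=C(\mu+\sqrt{D\kappa})$ with $C\ge1$; then $q^j\ll\rho$. By Lemma \ref{omega} and \eqref{sum}, the set of $\bz\in\Omega$ with $\lambda_1(V_\bz^*)\le1/\rho$ has measure
$$\ll\sum_{\ba\in\mathbb P(V^*),\ \HH(\ba)\le q^j/\rho}\frac1{\rho\,\HH(\ba)}\ll q^{-j}\nu_V(q^j/\rho)\ll\frac\mu\rho+\frac{q^j\kappa}{\rho^2}\ll\frac1C.$$
Here we used that every product of distinct minima of $V$ is $\ll\kappa$, because $\lambda_1(V)\gg1$.

Fix $C$ large. Then there is a good $\bz\in\Omega$ with $\lambda_1(V_\bz^*)>1/\rho$, and the lattice of $V_\bz$ is generated by vectors of height $\ll\rho$. As $\zeta\notin\varpi^j\Gamma$, one of them, say $\bt$, lies in $\alpha\zeta+\varpi^j\Gamma$ for a unit $\alpha$. It satisfies \eqref{want}, since heights in $V$ do not exceed heights in $V_\bz$.

Lift $\alpha^{-1}\bt$ to $\bt'\equiv\phi(\bz)\pmod{\varpi^j}$. Then $|F(\bt')|_\pp\le q^{-j}$ and $|F(\bt',\be)|_\pp\ge q^{-j_0}$. The vector
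$$\bt'-\frac{F(\bt')}{2F(\bt',\be)}\,\be$$
is a zero of $F$ in $(U+K\bt)_\pp$ outside of $U_\pp$, so it lies in $(U_\bt)_\pp$. It is congruent to $\phi(\bz)$ modulo $\varpi^i$, and hence is a unit multiple of some $\phi(\bz')$ with $\bz'\equiv\bz\pmod{\varpi^i}$. Since $\bz$ is good, $P$ does not vanish there. Thus $P$ is not identically zero on $U_\bt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{subspace} to $E_F$. By \eqref{EF}, the subspace $W$ has height $\ll Y^{n-w}(M+Y)$ for the standard norms of $K^n$. Lemma \ref{linear}, applied to $W$ with these norms, gives $\bu\in W$ with $P(\bu)\ne0$ and
\begin{equation}\label{Arel}
H(\bu)^d\ll Y^{n-w}(M+Y).
\end{equation}
This is \eqref{bA}.
\end{proof}

\section{Counting zeros on hyperplanes}

In this section $E$ is a maximal space of dimension $n$ and height $\Delta$. We assume that $F$ has rank at least $7$, that it has a zero in $E\setminus Z$, and that $\HH(Z)\gg1$. Let $\eta\le1$ be the least height of a subspace of $E$. Let $S$ consist of $\pp$ and all infinite, dyadic and ramified places.

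Let $V$ be a subspace, and let $V_0$ be the radical of $F$ on $V$. Let $\det_v$ be the Gram determinant of $F$ in an orthonormal basis of $(V/V_0)_v$; at a finite place this means a basis of the unit ball. By the product formula and domination,
\begin{equation}\label{disc}
\HH(V)=\HH(V_0)\prod_v|{\det}_v|_v^{-1/2}\gg\HH(V_0).
\end{equation}
So to bound $\eta$ from below it is enough to consider totally isotropic subspaces.

Now let $V$ have codimension $s\in\{0,1\}$ and dimension $m=n-s$. The rank of $F$ on $V$ is at least $7-2s$. Let $S_V$ be the set of $v\notin S$ at which the reduction of $F$ on $\Lambda_v\cap V_v$ has rank less than $7-2s$. Put $\tau_V=2^{\#S_V}$ and $\tau=\tau_E$. We have $S_V\subseteq S_E$, and each $v\in S_V$ contributes at least $q_v^{1/2}$ to the product in \eqref{disc}. Hence
\begin{equation}\label{tau}
\tau_V\le\tau\ll\Delta^{1/2},\qquad\tau_V\ll\HH(V)/\eta.
\end{equation}

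Choose $R_v\in|K_v^*|_v$, almost all equal to $1$, with product $R\ge1$. The \emph{weight} of a vector is $f(\bx)=\prod_vf_v(\bx)$. Here $f_v$ is the characteristic function of $\|\bx\|_v\le R_v$ for finite $v$, and
$$f_v(\bx)=\exp\big(-\pi(\|\bx\|_v/R_v)^{2/d_v}\big)\qquad\text{for }v\mid\infty.$$
If $F$ is non-singular and $R_\pp=1$, we also consider the \emph{restricted weight}, for which the coordinate $x$ at $\pp$ is required to be a unit. Let $\NN_V$ be the total weight of the zeros of $F$ in $V$. We estimate it by bounding a theta series in terms of successive minima, a familiar device (see for instance \cite{Go}).

\begin{lem}\label{circle}
For every hyperplane $V$,
\begin{equation}\label{upper}
\NN_V\ll\tau_VR^{n-3}\Big(\frac1{\HH(V)}+\frac1{\eta R^{1/2}}\Big).
\end{equation}
For either of the two weights there is $\sigma\asymp1$ with
\begin{equation}\label{asym}
\NN_E=\frac{R^{n-2}}{\Delta}\Big\{\sigma+O\Big(\frac{\tau\lambda_n(E)}{R}+\frac{\tau\Delta}{\eta R^{3/2}}\Big)\Big\}.
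\end{equation}
\end{lem}

\begin{proof}
Let $\Ad$ be the ring of adeles and $\psi$ the standard character of $\Ad/K$. Give $\Ad/K$ and $V_\Ad/V$ volume $1$; then $\int_{V_\Ad}f\asymp R^m/\HH(V)$. For a fundamental domain $\mathcal D$ of $\Ad/K$, Poisson summation gives
\begin{equation}\label{poisson}
\NN_V=\int_{\mathcal D}\sum_{\ba\in V^*}I(\beta,\ba)\,d\beta,\qquad I(\beta,\ba)=\int_{V_\Ad}f(\bx)\psi\big(\beta F(\bx)+\ba(\bx)\big)\,d\bx.
\end{equation}
Put
$$Q_v=\max\{1,R_v^2|\beta_v|_v\},\qquad Q=Q(\beta)=\prod_vQ_v,\qquad\delta=\prod_{v\in S_V,\ Q_v>1}q_v.$$

\emph{The domain.} Given $\beta$, Minkowski's theorem provides a non-zero $(b,b')\in K^2$ with $|b|_v\le R_v$, $|b\beta-b'|_v\le R_v^{-1}$ at finite places, and $|b|_v\ll R_v$, $|b\beta-b'|_v\le(2R_v)^{-1}$ at infinite ones. By the product formula, $b\ne0$ and $Q(\beta-b'/b)\ll R$. The product formula also shows that $Q(\beta)Q(\beta')\gg R^2$ if $\beta-\beta'\in K^*$. So we can choose $\mathcal D$ with
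$$\{Q\le c_1R\}\subseteq\mathcal D\subseteq\{Q\le c_2R\}.$$

Next we show that for $X\ge1$
\begin{equation}\label{measure}
\int_{Q\le X}\delta\,d\beta\ll\tau_VR^{-2}X^2.
\end{equation}
Scaling $\beta$ by an idele, we may assume that all $R_v=1$. The finite adeles with denominator ideal $\qq$ have measure $\ll\mathrm N\qq$, and the set $\prod_{v\mid\infty}Q_v\le y$ has measure $\ll y^{3/2}$. Also $\delta=\mathrm N\mathfrak d$, where $\mathfrak d$ is the product of the primes of $S_V$ dividing $\qq$. Each of the $\tau_V$ possible $\mathfrak d$ contributes
$$\ll\mathrm N\mathfrak d\sum_{\mathfrak d\mid\qq,\ \mathrm N\qq\le X}\mathrm N\qq\,(X/\mathrm N\qq)^{3/2}\ll X^2,$$
and \eqref{measure} follows.

\smallskip
\emph{The local integrals.} Let $I_v$ be the factor of $I(\beta,\ba)$ at $v$, divided by $\int_{V_v}f_v$. To estimate it we scale so that $R_v=1$.

Let $v\notin S$. Translating by vectors of norm at most $1/Q_v$, we see that $I_v=0$ unless $\|\ba\|_v\le Q_v$. By Weyl differencing, $|I_v|^2\le1/J_V$, where $J_V$ is the number of distinct characters $\bx\mapsto\psi_v(2\beta_vF(\by,\bx))$ of $\Lambda_v\cap V_v$, as $\by$ runs over the same lattice. If $v\notin S_V$, then $J_V\ge Q_v^{7-2s}$. In any case $J_E\ge q_v^{-2}Q_v^7$, by the diagonal form of a maximal lattice. Restricting $\by$, and then $\bx$, to a hyperplane divides the number of characters by at most $Q_v$ each time. So always $J_V\ge q_v^{-2}Q_v^{7-2s}$, and of course $J_V\ge1$.

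At a finite $v\in S$ there are finitely many isometry classes. The same argument gives $|I_v|\ll Q_v^{s-7/2}$, with $I_v=0$ unless $\|\ba\|_v\ll Q_v$. For the restricted weight we apply it to each coset of $\varpi\Lambda_\pp$.

At an infinite place, diagonalize $F$ in an orthonormal basis of $V_v$. All coefficients have modulus at most $1$. By interlacing of singular values, at least $7-2s$ of them have modulus $1$. Evaluating the Gaussian integrals, we get
$$|I_v|\ll Q_v^{s-7/2}\exp\big(-c_3(\|\ba\|_v/Q_v)^{2/d_v}\big).$$

We undo the scaling, which replaces $\|\ba\|_v$ by $R_v\|\ba\|_v$, and multiply these bounds. Summing over dyadic ranges by means of \eqref{count}, we obtain
\begin{equation}\label{theta}
|I(\beta,\boldsymbol0)|\ll\frac{R^m\delta\,Q^{s-7/2}}{\HH(V)},\qquad\sum_{\ba\ne\boldsymbol0}|I(\beta,\ba)|\ll\frac{R^m\delta\,Q^{s-7/2}}{\HH(V)}\,\nu_V(Q/R).
\end{equation}
By \eqref{mink}, every coefficient of the polynomial $\nu_V$ is $\ll\HH(V)/\eta$.

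\smallskip
\emph{Conclusion.} By \eqref{measure} and dyadic summation,
$$\int_\Ad\delta\,Q^{-5/2}d\beta\ll\tau_VR^{-2},\qquad\int_{\mathcal D}\delta\,Q^{j-5/2}d\beta\ll\tau_VR^{j-5/2}\quad(1\le j\le n).$$
For $s=1$, these bounds together with \eqref{poisson} and \eqref{theta} give \eqref{upper}.

Let $s=0$. The same bounds show that the terms $\ba\ne\boldsymbol0$ fit into the error term of \eqref{asym}: the linear term of $\nu_E$ gives its first part, and the other terms give the second. By \eqref{measure}, the integral of $|I(\beta,\boldsymbol0)|$ over $Q>c_1R$ is $\ll\tau R^{n-7/2}/\Delta$, which also fits. There remains
$$\int_\Ad I(\beta,\boldsymbol0)\,d\beta=R^{-2}\Big(\int_{E_\Ad}f\Big)\prod_v\sigma_v.$$
By Fourier inversion, $\sigma_v$ is the value at $0$ of the continuous density of $F(\bx)$, where $\bx$ is distributed proportionally to $f_v$ with $R_v=1$. It is positive, because $f_v>0$ near a non-singular zero of $F$. For each $v$ it takes finitely many values, because there are finitely many isometry classes. For $v\notin S$ the bounds above give
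$$|\sigma_v-1|\le q_v\sum_{i\ge1}q_v^{-5i/2}\ll q_v^{-3/2}.$$
Hence $\prod_v\sigma_v\asymp1$, and \eqref{asym} follows.
\end{proof}

\begin{lem}\label{many}
Let $T\ge1$, $\lambda_n(E)\ll T$ and $\eta\gg1/T$. If $R/(\Delta T)$ is sufficiently large, then the zeros of height $\ll R$ have total weight $\gg R^{n-2}/\Delta$. This holds for either weight.
\end{lem}

\begin{proof}
By \eqref{tau}, the error inside the braces in \eqref{asym} is $\ll\Delta T/R$. So $\NN_E\asymp R^{n-2}/\Delta$. The same holds for the weight $\tilde f$ obtained by multiplying each archimedean $R_v$ by $2^{d_v}$. If $\HH(\bx)>C_1^dR$, then $f(\bx)\le e^{-C_1^2}\tilde f(\bx)$. For a large constant $C_1$, such zeros therefore carry at most half of $\NN_E$.
\end{proof}

\begin{lem}\label{few}
Let $A\ge1$, $\lambda_1(E)\gg A^{-1}$, $\eta\gg A^{-2}$ and $R\ge\Delta A^6$. Then the zeros in a union of $M\ge0$ hyperplanes have total weight
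$$\ll R^{n-3}\big(M/A+A^{n-1}\big).$$
\end{lem}

\begin{proof}
By \eqref{tau} we have $\tau_V\eta^{-1}R^{-1/2}\ll1/A$. In view of \eqref{upper}, it remains to bound the sum of $\tau_V/\HH(V)$ over the distinct hyperplanes $V=\ker\ba$. Here $\HH(V)=\Delta\HH(\ba)$. Put $X=A\tau/\Delta$. Each hyperplane with $\HH(\ba)>X$ contributes at most $1/A$.

If exactly one of the hyperplanes has $\HH(\ba)\le X$, it contributes $\ll1/\eta\ll A^2$, by \eqref{tau}. Suppose there are at least two. By \eqref{sum}, together they contribute $\ll\nu_E(X)/A$. Now $\lambda_2(E^*)\le X$, so $X\lambda_{n-1}\gg1$, and the term $j=1$ of $\nu_E(X)$ is at most a constant times the term $j=2$. For $j\ge2$, the $j$-th term is
$$\ll X^j\Delta A^{n-j}=A^n\tau^j\Delta^{1-j}\ll A^n,$$
by \eqref{mink} and \eqref{tau}. This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{B}}

With $Y=H(F)^{d/2}$, we have to find a zero outside of the hyperplanes with $H(\bu)^d\ll Y^NT_0$, where
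$$T_0=Y+Y^{1/N}M^{1-1/N}+M^{1-1/n}.$$

If all zeros of $F$ lie in $Z$, then $Z$ is the only maximal totally isotropic subspace. By \eqref{kappa} and \eqref{EF}, its height for the standard norms is $\ll Y^{n-w}\le Y^N$, and Lemma \ref{linear} finishes the proof. So we assume that $F$ has a zero outside of $Z$.

Let $E$ be a maximal space obtained from $E_F$ as in \S2, and put $\Delta=\HH(E)$. The norms on $Z$ have not changed, so $\HH(Z)\gg1$ and \S4 applies. We have $\lambda_n(E)\ll Y$. By \eqref{pair}, vectors outside of $Z$ have height $\gg1/Y$, and hence $\lambda_1(E)\gg1/Y$. In view of \eqref{EF} and \eqref{max}, it is enough to find a suitable zero whose height in $E$ is $\ll\Delta T_0$.

\smallskip
\emph{Case 1: $w\ge2$.} Put $A=M^{1/n}$ and $T=A^{n-1}\le T_0$. If $Y^{w-1}\ge A$, the theorem follows from \eqref{Arel}. Otherwise $Y\le A$ and $Y^w\le A^2$. Then $\lambda_1(E)\gg1/A$, and $\eta\gg Y^{-w}\ge A^{-2}$ by \eqref{mink} and \eqref{disc}.

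Take $R=C\Delta T$ with $C$ large. By Lemma \ref{many}, the zeros of height $\ll R$ have total weight $\gg CTR^{n-3}$. By Lemma \ref{few}, those on the hyperplanes have weight $\ll TR^{n-3}$. The implied constants do not depend on $C$, so a large constant $C$ leaves a zero as required.

\smallskip
\emph{Case 2: $w=1$.} Now $F$ is non-singular. Let $A\ge1$ be the least real number with $A^{n-1}(A+Y)\ge M$, and put $T=A^{n-2}(A+Y)$. Either $A=1$ and $T\ll Y$, or $T=M/A$ and $A\gg\min\{M^{1/n},(M/Y)^{1/N}\}$. Thus
$$Y\le T\ll T_0,\qquad M/A\le T.$$
The space $E$ may contain a zero of height much less than $1/A$, so that Lemma \ref{few} does not apply to it. We will apply that lemma to the spaces $E_B$ instead.

Let $\be$ be a non-trivial zero of least height. The set $\Omega$ of Lemma \ref{omega} contains a ball of level $j_0+1$. Replace $E$ by the space attached to this ball. This changes heights by bounded factors, and by \eqref{gB} we now have $|F(\phi(\bz),\be)|_\pp\gg\|\be\|_\pp$ for all $\bz\in O_\pp^{n-2}$.

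Let $k\ge0$ be least with $q^k\HH(\be)\ge1/A$. Then $q^k\ll1+Y/A$, that is,
\begin{equation}\label{qk}
q^kA^{n-1}\ll T.
\end{equation}
Let $B$ be a ball of level $k$ with centre $\bz_0$. The vector $\varpi^{-k}\phi(\bz_0)$ lies in $g_B\Lambda_\pp$. Pairing it with $\be$ and using \eqref{move}, we find that $\HH_B(\be)\asymp q^k\HH(\be)$.

We claim that all non-trivial zeros have height $\gg1/A$ in $E_B$. For $k=0$ this follows from the choice of $\be$. For $k>0$ we have $\HH_B(\be)\asymp1/A$. Since $w=1$, a zero $\bx\notin K\be$ has $F(\bx,\be)\ne0$, and so $\HH_B(\bx)\gg A$ by \eqref{pair}. This proves the claim. By \eqref{disc}, every subspace of $E_B$ has height $\gg1/A$.

Take $R=C\Delta T$ with $R_\pp=1$ and $C$ large, and use the restricted weight on $E$. We have $\eta\gg1/Y$ by \eqref{disc}, so Lemma \ref{many} applies. The zeros of height $\ll R$ therefore have total weight $\gg CTR^{n-3}$.

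At $\pp$, a zero of positive weight is a unit multiple of $\phi(\bz)$, with $\bz$ in one of the $q^{k(n-2)}$ balls $B$ of level $k$. By \eqref{gB} it lies in $\varpi^kg_B\Lambda_\pp$. So its weight is at most its unrestricted weight in $E_B$, formed with $R_\pp=q^{-k}$ and the other $R_v$ unchanged. By \eqref{qk} and $n\ge7$, we have $Rq^{-k}\ge\max\{1,\Delta A^6\}$ for large $C$.

Put $P=L_1\cdots L_M$. At most $\deg_{E_B}P$ of the forms $L_i$ have a zero on $\phi(B)$. By Lemmas \ref{few} and \ref{degree}, the zeros on the hyperplanes have total weight
$$\ll\sum_B(Rq^{-k})^{n-3}\Big(\frac{\deg_{E_B}P}{A}+A^{n-1}\Big)\le R^{n-3}\Big(\frac{2M}{A}+q^kA^{n-1}\Big)\ll TR^{n-3}.$$
Again a large constant $C$ leaves a zero of height $\ll\Delta T$ outside of the hyperplanes. \qed

\section{Proof of Theorem \ref{C}}

We use a variant of Masser's example \cite{Ma}. Let $v_0$ be a real place. Since $O_K$ is a lattice in $K\otimes\mathbb R$, there is $\theta\in O_K$ such that $Y=|\theta|_{v_0}$ satisfies $Y\ge2$ and $Y\asymp h^{d/2}$, while $|\theta|_v\ll1$ at the other infinite places. Put
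$$x=X_0,\qquad y=X_1-\theta^2X_0,\qquad z_i=X_i-\theta X_{i-1}\quad(2\le i\le N),$$
$$F=xy-z_2^2-\dots-z_N^2.$$
Then $H(F)^{d/2}\asymp Y$. The form is non-singular and isotropic, with signature $(1,N)$ at $v_0$, so $w=1$. Its zeros over $K$ are Zariski dense in the quadric. Hence the zeros required in the theorem exist whenever $F\nmid P$ and the $L_i$ are non-zero.

Let $E$ be $K^n$ with the lattice $O_K^n$, with orthonormal coordinates $(\theta x,y/\theta,\bz)$ at $v_0$, and $(x,y,\bz)$ at the other infinite places. It dominates $F$ and has height $1$. Up to constants its minima are $1/Y,1,\dots,1,Y$. The zero $\be$ given by $x=0$, $y=1$, $\bz=\boldsymbol0$ has height $1/Y$.

Let $\bu$ be a non-trivial zero. At $v_0$ we have $xy=\sum z_i^2\ge0$. So $r=|\theta x+y/\theta|_{v_0}$ satisfies $\|\bu\|_{v_0}\le r$ and $|z_i|_{v_0}\le r/2$. From
$$X_N=\theta^N(\theta x+y/\theta)+\sum_{i=2}^N\theta^{N-i}z_i$$
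we get $|X_N|_{v_0}\ge Y^Nr/2$. The change of variables is bounded at the other infinite places and unimodular at the finite ones. Therefore
\begin{equation}\label{low}
H(\bu)^d\gg Y^N\HH(\bu).
\end{equation}
Let $\mathcal Z(T)$ be the set of projective zeros with $\HH(\bu)<T$. By \eqref{low}, it is enough to cover $\mathcal Z(T)$ for suitable values of $T$.

A zero outside of $K\be$ has $x\ne0$, and hence $\HH(\bu)\ge Y$. So $X_0$ vanishes on $\mathcal Z(Y)$. Taking $P=X_0^M$ and $L_i=X_0$, we obtain the first term of both bounds. For the other terms we may therefore assume that the values of $T$ chosen below are at least $Y$.

\smallskip
(1) Suppose that two distinct points of $\mathcal Z(T)$ have the same reduction modulo a prime $\ell\nmid2$. Take representatives $\bu\equiv\bu'$ which are primitive at $\ell$. Then $2F(\bu,\bu')=-F(\bu-\bu')$ is divisible by $\ell^2$, and it is non-zero because $w=1$. The product formula gives $q_\ell\ll T$. So for a suitable $\ell$ with $q_\ell\asymp T$, the set $\mathcal Z(T)$ injects into the quadric modulo $\ell$, and
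$$\#\mathcal Z(T)\ll T^{N-1}.$$
The space of forms of degree $M$ modulo $F$ has dimension $\gg M^{N-1}$. Hence for $T=cM$, with $c$ small, some form $P$ of degree $M$ vanishes on $\mathcal Z(T)$ and is not divisible by $F$. If $N=2$, then $\#\mathcal Z(T)\le M$, and we can use one linear factor for each point.

\smallskip
(2) Let $\bu\in\mathcal Z(T)$ be different from $\be$. The annihilator of $\bu$ in $E^*$ has dimension $N$ and height at most $T$. The annihilator of $K\bu+K\be$ has dimension $N-1$ and height at most $T/Y$. By \eqref{mink}, some non-zero $\ba\in E^*$ vanishes at $\bu$ and has
$$\HH(\ba)\ll A=\min\big\{T^{1/N},(T/Y)^{1/(N-1)}\big\}.$$
For $\bu=\be$ the same holds with $\ba=X_0$. Since $A\ge1$, \eqref{sum} shows that the number of such hyperplanes is
$$\ll YA^N+A^{N+1}\ll AT.$$
Take $T=c\max\{M^{N/(N+1)},Y^{1/N}M^{(N-1)/N}\}$ with $c\le1$. Then $AT\le cM$. So for small $c$ the set $\mathcal Z(T)$ is covered by $M$ hyperplanes, and \eqref{low} completes the proof. \qed

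\begin{thebibliography}{99}

\bibitem{BHPT} I. B\'ar\'any, G. Harcos, J. Pach, G. Tardos, \emph{Covering lattice points by subspaces}, Period. Math. Hungar. \textbf{43} (2001), 93--103.

\bibitem{BV} E. Bombieri, J. D. Vaaler, \emph{On Siegel's lemma}, Invent. Math. \textbf{73} (1983), 11--32.

\bibitem{Ca} J. W. S. Cassels, \emph{Bounds for the least solutions of homogeneous quadratic equations}, Proc. Cambridge Philos. Soc. \textbf{51} (1955), 262--264.

\bibitem{CF} W. K. Chan, L. Fukshansky, \emph{Small representations of integers by integral quadratic forms}, J. Number Theory \textbf{201} (2019), 40--52.

\bibitem{CFH} W. K. Chan, L. Fukshansky, G. R. Henshaw, \emph{Small zeros of quadratic forms outside a union of varieties}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5587--5612.

\bibitem{Di} R. Dietmann, \emph{Small zeros of quadratic forms avoiding a finite number of prescribed hyperplanes}, Canad. Math. Bull. \textbf{52} (2009), 63--65.

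\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem{Fu} L. Fukshansky, \emph{Small zeros of quadratic forms with linear conditions}, J. Number Theory \textbf{108} (2004), 29--43.

\bibitem{GR} \'E. Gaudron, G. R\'emond, \emph{Espaces ad\'eliques quadratiques}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 211--247.

\bibitem{Go} F. G\"otze, \emph{Lattice point problems and values of quadratic forms}, Invent. Math. \textbf{157} (2004), 195--226.

\bibitem{KS} D. Kleinbock, N. de Saxc\'e, \emph{Rational approximation on quadrics: a simplex lemma and its consequences}, arXiv:1808.07070.

\bibitem{Ma} D. W. Masser, \emph{How to solve a quadratic equation in rationals}, Bull. London Math. Soc. \textbf{30} (1998), 24--28.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

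\bibitem{SS} H. P. Schlickewei, W. M. Schmidt, \emph{Quadratic geometry of numbers}, Trans. Amer. Math. Soc. \textbf{301} (1987), 679--690.

\bibitem{Va} J. D. Vaaler, \emph{Small zeros of quadratic forms over number fields. II}, Trans. Amer. Math. Soc. \textbf{313} (1989), 671--686.

\end{thebibliography}

\end{document}
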